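\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Pd}{\mathcal{P}_d}
\newcommand{\re}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Ricci--Stein oscillatory singular integrals]{The sharp weak type bound for Ricci--Stein oscillatory singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B20; Secondary 43A80}

\begin{abstract}
Let $T_P^*$ be the maximally truncated singular integral with kernel $e^{iP(x,y)}K(x,y)$, where $K$ is a Calder\'on--Zygmund kernel and $P$ is a real polynomial of degree at most $d$. By the work of Ricci and Stein, Chanillo and Christ, and Krause and Lacey, such operators on $\re^n$ are bounded on $L^p$ and of weak type $(1,1)$, uniformly in the coefficients of $P$. We determine how the bounds grow with the degree. We prove that
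$$\|T_P^*\|_{L^1\to L^{1,\infty}}\leq C\log d,\qquad \|T_P^*\|_{L^p\to L^p}\leq C\big(\max(p,p')+\log d\big),$$
and that both estimates are sharp. They hold for Dini kernels on every homogeneous group.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a homogeneous group \cite{FS}. Thus $G$ is $\re^n$ with a polynomial group law for which $x^{-1}=-x$, Lebesgue measure is invariant, and the dilations
$$\delta_tx=(t^{a_1}x_1,\dots,t^{a_n}x_n),\qquad 1\leq a_1\leq\dots\leq a_n,$$
are automorphisms. Put $\nu=a_1+\dots+a_n$. By \cite{HS}, after multiplying the coordinates by a constant, there is a subadditive homogeneous norm $|\cdot|$, smooth away from $0$, whose unit ball is the Euclidean unit ball. We use the metric $\rho(x,y)=|y^{-1}x|$. The basic example is the additive group $\re^n$ with its usual distance.

By a Calder\'on--Zygmund kernel we mean the kernel $K$, off the diagonal, of a bounded operator on $L^2(G)$, such that $|K(x,y)|\leq C\rho(x,y)^{-\nu}$ and
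$$|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\leq\omega\Big(\frac{\rho(x,x')}{\rho(x,y)}\Big)\rho(x,y)^{-\nu}$$
when $2\rho(x,x')\leq\rho(x,y)$. Here $\omega$ is nondecreasing and $\int_0^1\omega(t)\,dt/t<\infty$. Let $\Pd$ be the set of real polynomials on $G\times G$ of degree at most $d$. For $P\in\Pd$ we set
$$T_P^*f(x)=\sup_{0<\epsilon<R}\bigg|\int_{\epsilon<\rho(x,y)<R}e^{iP(x,y)}K(x,y)f(y)\,dy\bigg|.$$
Our aim is to find the order of magnitude in $d$ of the norms of this operator, above all at the endpoint $p=1$.

On $\re^n$, Ricci and Stein \cite{RS} proved that the corresponding principal value operators are bounded on $L^p$, $1<p<\infty$, uniformly in $P\in\Pd$, and Chanillo and Christ \cite{CC} proved the weak type $(1,1)$ inequality. The latter was extended to Dini kernels by Sato \cite{Sa}, to maximal truncations by Krause and Lacey \cite{KL}, and recently to rough homogeneous kernels by Chen and Ji \cite{CJ}. Polynomial modulations on homogeneous groups are studied, for $p>1$, in \cite{BJT}. The endpoint proofs go by induction on the degree and leave the growth of the constant undetermined. Their source of cancellation, which is also ours, is the following estimate; see \cite[Chapter VIII]{S}.

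\begin{proposition}[van der Corput]\label{vdc}
If $\phi$ is real, and $\phi'$ is monotonic with $|\phi'|\geq\sigma>0$ on an interval $I$, then
$$\bigg|\int_Ie^{i\phi}\zeta\bigg|\leq\frac{C}{\sigma}\bigg(\sup_I|\zeta|+\int_I|\zeta'|\bigg).$$
\end{proposition}

The true growth is known for the scalar integral $p.v.\int e^{iP(x)}K(x)\,dx$ with a homogeneous kernel. Parissis \cite{P} showed that it is $\log d$ on the line, as Carbery, Wainger and Wright had conjectured, and Papadimitrakis and Parissis \cite{PP} proved the same upper bound on $\re^n$. By Plancherel's theorem this gives the $L^2$ norm for phases of the form $P(x-y)$, without maximal truncations. As far as we know, the growth of the weak type constant has not been determined even for convolution with $e^{iP(t)}/t$. We answer the question in general.

\begin{theorem*}
Let $K$ be a Calder\'on--Zygmund kernel on a homogeneous group $G$. There is a constant $C$, depending only on $G$ and $K$, such that for all $d\geq2$ and $1<p<\infty$
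\begin{align}
\sup_{P\in\Pd}\|T_P^*\|_{L^1\to L^{1,\infty}}&\leq C\log d,\label{weak}\\
\sup_{P\in\Pd}\|T_P^*\|_{L^p\to L^p}&\leq C(p^*+\log d),\label{strong}
\end{align}
where $p^*=\max(p,p')$ and $p'=p/(p-1)$. If $K(x,y)=K_0(y^{-1}x)$, where $K_0\not\equiv0$ is smooth away from $0$ and homogeneous of degree $-\nu$, then both inequalities can be reversed, with another positive constant.
\end{theorem*}

Observe that the degree enters \eqref{strong} additively. On noncommutative groups we know of no earlier proof of \eqref{weak} with any constant depending on $d$. The rough kernels of \cite{CJ} are not covered by the Theorem.

The proof does not use induction. We split the kernel according to the size of the mixed Hessian of $P$, a device familiar from Phong and Stein \cite{PS}. The region where the Hessian is unusually small is controlled by Lemma \ref{scales}, which adapts the combination of dyadic ranges of degrees with Vinogradov's sublevel inequality from \cite{P}. On the rest we use the $L^2$ method of Fefferman \cite{F} and, as in \cite{CC}, neighborhoods of sublevel sets. The point is that this part loses only powers of $d$, and a power of $d$ is recovered by giving up $O(\log d)$ scales.

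\begin{remark}
The Theorem also applies to phases which are not polynomials. Let $G=\re^n$ and let $\Phi$ be a real function of Gevrey class $s$ on $[-1,1]^{2n}$. Truncating its Chebyshev expansion gives $P\in\Pd$ with $\|\Phi-P\|_{C^1}\leq C\exp(-cd^{1/s})$. For large $\lambda$ and a suitable $d\sim(\log\lambda)^s$, the function $\lambda(\Phi-P)$ is $1$-Lipschitz, and replacing it by its value at $(x,x)$ changes the kernel by $O(|x-y|^{1-n})$. Hence the weak type $(1,1)$ and $L^p$ norms of $T^*_{\lambda\Phi}$ on $[-1,1]^n$ are $O(\log\log\lambda)$, with no finite type assumption. This is the order that Zhang and Zhu \cite{ZZ} found for the scalar integral, and showed to be optimal when $s>1$.
\end{remark}

\begin{notation}
We write $L=\lceil\log_2d\rceil$. The letters $C,c$ stand for positive constants which may depend on $G$ and $K$, but never on $d$, $P$ or $p$. The Euclidean norm is $\|\cdot\|$. The open $\rho$-balls are $B(z,t)$, the associated Hardy--Littlewood maximal operator is $M$, and $E^{[t]}=\{x:\rho(x,E)<t\}$. We abbreviate $\delta_{2^k}$ to $\delta^k$. The left invariant vector field equal to $\partial_i$ at $0$ is $X_i$. On bounded sets we have
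$$c\|x-y\|\leq\rho(x,y)\leq C\|x-y\|^{1/a_n},$$
and the frames $(X_i)$ and $(\partial_i)$ are combinations of one another with polynomial, hence bounded, coefficients. We take from the classical theory \cite[Chapter I]{S} that $M$ and $T_0^*$ are of weak type $(1,1)$ and have norm at most $Cp^*$ on $L^p$.
\end{notation}

\section{The lower bounds}

In this section $K(x,y)=K_0(y^{-1}x)$ is as in the last part of the Theorem. As in \cite{P}, we first choose a phase which destroys the cancellation of the kernel at many scales, and then approximate it by a polynomial.

\begin{lemma}\label{lower}
For every large $D$ there are a real polynomial $Q$ on $G$ of degree at most $D$ and a number $t\in(0,1)$ such that
$$\bigg|\int_{t<|x|<1}e^{iQ(x)}K_0(x)\,dx\bigg|\geq c\log D.$$
\end{lemma}

\begin{proof}
For $\theta$ equal to the real or the imaginary part of $|x|^\nu K_0(x)$, the function $s\mapsto\int_{1<|x|<e}e^{is\theta}K_0$ has nonzero derivative at $0$. Replacing $\theta$ by a multiple, we may assume that $c_0=\int_{1<|x|<e}e^{i\theta}K_0\neq0$. Since $\theta$ is homogeneous of degree $0$,
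$$\int_{t<|x|<1}e^{i\theta}K_0=c_0\log(1/t).$$
Let $\theta_1$ be a smooth real function on $G$ which equals $\theta$ for $|x|\geq1$. Then $\theta_1\circ\delta_{1/t}$ equals $\theta$ for $|x|\geq t$ and has Euclidean Lipschitz constant at most $Ct^{-a_n}$. By Jackson's theorem it is within $Ct^{-a_n}/D$, on $[-1,1]^n$, of a real polynomial $Q$ of degree at most $D$. For $t=D^{-1/(2a_n)}$ the integral in the lemma has modulus at least $(|c_0|-CD^{-1/2})\log(1/t)$.
\end{proof}

For large $d$ take $D=[cd]$, with $c$ so small that $P(x,y)=Q(y^{-1}x)$ belongs to $\Pd$. Then $T_P^*\one_{B(0,2)}\geq c\log d$ on $B(0,1)$. So the left sides of \eqref{weak} and \eqref{strong} are at least $c\log d$.

Next take $P=0$. By continuity and homogeneity there is a nonempty open set $\Gamma$, invariant under dilations, such that
$$\bigg|\int_{B(0,1)}K_0(y^{-1}x)\,dy\bigg|\geq c|x|^{-\nu},\qquad x\in\Gamma,\quad|x|\geq C.$$
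For $p\leq2$ and large $R$, the operator truncated to $1<\rho(x,y)<R$ therefore has norm at least $c(p-1)^{-1/p}\geq cp'$ on $L^p$. The same holds for its transpose, which gives the lower bound $cp$ for $p\geq2$. This example also takes care of bounded values of $d$, and the lower bounds are proved.

\section{The upper bounds: splitting the operator}

Fix a Lipschitz function $\psi\geq0$ supported in $[\frac14,1]$ with $\sum_k\psi(2^{-k}t)=1$ for $t>0$. From now on we write
$$K_k(x,y)=K(x,y)\psi(2^{-k}\rho(x,y)),\qquad T_kf(x)=\int e^{iP(x,y)}K_k(x,y)f(y)\,dy.$$
The function $T_P^*f$ differs by at most $CMf$ from
$$\mathcal Tf=\sup_I\Big|\sum_{k\in I}T_kf\Big|,$$
where $I$ runs over finite intervals of integers. By monotone convergence we may restrict the scales $k$ in all our operators to a fixed finite interval. No constant will depend on this interval.

We begin with some geometry. Call $E\subset G$ \emph{simple} if it is defined by at most three polynomial inequalities of degree at most $Cd$. Its boundary then lies in the zero set of a nonzero polynomial of degree at most $Cd$. Wongkew \cite{W} proved that, inside a fixed ball, the Euclidean $\epsilon$-neighborhood of the zero set of a nonzero polynomial of degree $D$ has measure at most $C\sum_{j=1}^n(D\epsilon)^j$, and hence at most $CD\epsilon$. Left translations and dilations multiply degrees by at most $C$, and balls are connected. Thus, for simple $E$ and all $z,t,R$,
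\begin{equation}\label{tube}
|(\partial E)^{[t]}\cap B(z,R)|\leq Cd\,\frac tR\,R^\nu,\qquad E^{[t]}\subset E\cup(\partial E)^{[t]}.
\end{equation}
Call a sequence of sets $(F_k)$ \emph{packed} if
$$\sum_{k\leq j}|F_k\cap B(z,2^j)|\leq CL2^{j\nu}\qquad\text{for all }z\text{ and }j.$$
Since $\sum_{s\geq0}\min(1,d2^{-s})\leq CL$, we get two examples from \eqref{tube}. If the $E_k$ are simple and $b\geq1$ is a constant, then the sets $(\partial E_k)^{[b2^k]}$ are packed. If the $E_k$ are simple and pairwise disjoint, then the sets $E_k^{[2^k]}$ are packed.

\begin{lemma}\label{pack}
Let $b\geq1$ be a constant and $A_kf(x)=2^{-k\nu}\int_{B(x,b2^k)}|f|$.

{\rm(i)} If $(F_k)$ is packed and $q\geq1$, then $\sum_k\int_{F_k}(A_kf)^q\leq C^qL\|Mf\|_q^q$.

{\rm(ii)} If $F_k=(\partial E_k)^{[b2^k]}$ with $E_k$ simple, then $\mathcal Af=\sum_k\one_{F_k}A_kf$ has weak type $(1,1)$ norm at most $CL$ and $L^p$ norm at most $C(p^*+L)$.
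\end{lemma}

\begin{proof}
(i) This is Carleson's embedding argument. If $A_kf(x)>t$, then $B(x,2^k)\subset\{Mf>ct\}$. Among these balls choose disjoint ones $B(x_i,2^{k_i})$ so that each of the others meets a chosen ball at least as large. Then
$$\sum_k|F_k\cap\{A_kf>t\}|\leq\sum_i\sum_{k\leq k_i}|F_k\cap B(x_i,2^{k_i+1})|\leq CL|\{Mf>ct\}|,$$
and we integrate in $t$.

(ii) Let $p\geq2$. Write $\mathcal A=\sum_{s\geq0}\mathcal A_s$, where $\mathcal A_sf(x)$ is the single term with $k=s+\min\{j:x\in F_j\}$. Then $\mathcal A_sf\leq CMf$. Let $F_k'$ and $A_k'$ be defined with $b+1$ in place of $b$. If $x\in F_k$ and $z\in B(x,2^k)$, then $z\in F_k'$ and $A_kf(x)\leq A_k'f(z)$. Averaging in $z$ and using \eqref{tube} and (i), we get
\begin{align*}
\|\mathcal A_sf\|_p^p&\leq\sum_k\int_{F_k\cap F_{k-s}}(A_kf)^p\\
&\leq C\sum_k\int_{F_k'}(A_k'f(z))^p\,\frac{|F_{k-s}\cap B(z,2^k)|}{2^{k\nu}}\,dz\leq C^pdL2^{-s}\|f\|_p^p.
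\end{align*}
So the norm of $\mathcal A$ is at most $C\sum_s\min(1,(dL2^{-s})^{1/p})\leq C(L+p)$. The case $p<2$ follows by duality, because the adjoint is dominated by the same operator with $2b$ in place of $b$.

Finally, majorize the indicator of the ball in $A_k$ by $\varphi(2^{-k}\rho(x,y))$, with $\varphi\geq0$ Lipschitz and compactly supported. The resulting linear operator has $L^2$ norm at most $CL$, and its kernel satisfies H\"ormander's condition in $y$ with constant $C$. The Calder\'on--Zygmund theorem gives the weak type bound $CL$.
\end{proof}

Below we take $b=4$ in $A_k$. We measure the oscillation at scale $2^k$ by the normalized mixed Hessian
$$H_k(x,y)=d^{-3}\Big(2^{k(a_i+a_j)}X_i^xX_j^yP(x,y)\Big)_{i,j},\qquad h_k=\|H_k\|.$$
If it vanishes identically, then $P(x,y)=P_1(x)+P_2(y)$ and the classical theory applies, so we assume that it does not. Let $\Lambda_k(y)$ be the $\ell^2$ norm of all the coefficients of the polynomial map $u\mapsto H_k(y\delta^ku,y)$. Then $\Lambda_k^2$ is a polynomial of degree at most $Cd$, and $\Lambda_{k+1}\geq4\Lambda_k$. Define
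$$\kappa(y)=\sup\{k:\Lambda_k(y)\leq1\}\leq\infty,\qquad r(x)=\inf_y\big(2^{\kappa(y)}+\rho(x,y)\big).$$
The sets $\{\kappa<k\}=\{\Lambda_k>1\}$ and $U_k=\{\kappa=k\}$ are simple. Since $\kappa$ is locally bounded below and somewhere finite, $r$ is positive, finite and $1$-Lipschitz.

Suppose that $2^k>r(x)$. Then $B(x,2^k)$ meets $\{\kappa<k\}$. If it also meets $\{\kappa\geq k\}$, then it meets the boundary of this set. Therefore
\begin{equation}\label{split}
\mathcal Tf\leq\mathcal Lf+C\mathcal Af+\mathcal Of,
\end{equation}
where $\mathcal A$ is the operator of Lemma \ref{pack} for $E_k=\{\kappa<k\}$, and
$$\mathcal Lf(x)=\sup_I\Big|\sum_{k\in I,\ 2^k\leq r(x)}T_kf(x)\Big|,\qquad\mathcal Of=\sup_I\Big|\sum_{k\in I}T_k(\one_{\{\kappa<k\}}f)\Big|.$$

\begin{lemma}\label{local}
The operator $\mathcal L$ has weak type $(1,1)$ norm at most $CL$ and $L^p$ norm at most $C(p^*+L)$.
\end{lemma}

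\begin{proof}
Besides the fact that $r$ is positive and $1$-Lipschitz, we only use that
\begin{equation}\label{small}
h_j\leq d^C\quad\text{on }B(z,2^{j-1})\times B(z,2^{j-1}),\qquad\text{if }2^j\leq r(z)/2.
\end{equation}
To see this, let $x,y\in B(z,2^{j-1})$. Then $2^{\kappa(y)}\geq r(z)-\rho(z,y)>2^j$, so $\Lambda_j(y)\leq1$. Also $x=y\delta^ju$ with $\|u\|<1$, and there are at most $d^C$ coefficients.

Choose a maximal disjoint family of balls $B(z_i,r_i/400)$, where $r_i=r(z_i)$. By the Lipschitz property, the balls $B_i=B(z_i,r_i/100)$ cover $G$ and the balls $B_i^*=B(z_i,r_i/10)$ have bounded overlap. The scales with $r(x)/100<2^k\leq r(x)$ contribute at most $CMf(x)$. So let $x\in B_i$ and $\rho(x,y)<2^k\leq r(x)/100$. Then $y\in B_i^*$. Take $j$ with $r_i/4<2^j\leq r_i/2$, so that $B_i^*\subset B(z_i,2^{j-1})$. By \eqref{small}, the mixed Euclidean derivatives of $P(z_i\delta^ju,z_i\delta^jv)$ are at most $d^C$ for $u,v$ in the ellipsoid $B(0,\frac12)$. Hence
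$$|P(x,y)-P(z_i,y)-P(x,x)+P(z_i,x)|\leq d^C2^k/r(x).$$
With $f_i=e^{iP(z_i,\cdot)}f\one_{B_i^*}$ we obtain $\mathcal Lf\leq T_0^*f_i+CMf+C\mathcal E|f|$ on $B_i$, where $\mathcal E$ has kernel
$$\sum_k2^{-k\nu}\min\Big(1,\frac{d^C2^k}{r(x)}\Big)\one_{\{\rho(x,y)<2^k\leq r(x)/100\}}.$$
On the support of this kernel $r(x)$ and $r(y)$ are comparable, so its integrals in $x$ and in $y$ are at most $CL$. Thus $\mathcal E$ has norm at most $CL$ on every $L^p$, $1\leq p\leq\infty$. The lemma follows from the bounds for $T_0^*$ and the bounded overlap.
\end{proof}

It remains to treat $\mathcal O$. The pairs $(x,y)$ which occur in its $k$th term lie in one of the two sets
\begin{align*}
R_k&=\{(x,y):\Lambda_k(y)>1,\ h_k(x,y)^2\leq\Lambda_k(y),\ \rho(x,y)<2^k\},\\
\Omega_k&=\{(x,y):\Lambda_k(y)>1,\ h_k(x,y)^2>\Lambda_k(y)\}.
\end{align*}
On $R_k$ we use no cancellation. What we need is that, in total, only $O(\log d)$ scales carry a sizeable sublevel set.

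\begin{lemma}\label{scales}
Let $W=(W_\mu):\re^q\to\re^{q'}$ be a polynomial map of degree at most $C_0d$, and let $1\leq\alpha_i,\beta_\mu\leq C_0$. Put
$$W^k_\mu(u)=2^{k\beta_\mu}W_\mu(2^{k\alpha_1}u_1,\dots,2^{k\alpha_q}u_q),$$
and let $N_k$ be the $\ell^2$ norm of all the coefficients of $W^k$. Then
$$\sum_{k:\,N_k>1}\big|\{u\in[-1,1]^q:\|W^k(u)\|\leq C_0N_k^{1/2}\}\big|^{1/4}\leq CL,$$
where $C$ depends only on $q$, $q'$ and $C_0$.
\end{lemma}

The proof of Lemma \ref{scales} is given at the end of the paper. Here is its consequence.

\begin{lemma}\label{bad}
The operator $\mathcal Bf(x)=\sum_k2^{-k\nu}\int\one_{R_k}(x,y)|f(y)|\,dy$ has norm at most $CL$ on $L^p$ for $1\leq p\leq2$.
\end{lemma}

\begin{proof}
For fixed $y$, Lemma \ref{scales} with $W(u)=H_0(yu,y)$, for which $N_k=\Lambda_k(y)$, shows that the integral of the kernel in $x$ is at most $CL$. This is the case $p=1$. By interpolation only $p=2$ is left.

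Fix $z$ and take $W(u,v)=H_0(zu,zv)$, so that $W^k(u,v)=H_k(z\delta^ku,z\delta^kv)$. If $y=z\delta^kv\in B(z,2^k)$, then $H_k(y\delta^ku,y)=W^k(vu,v)$. By Parseval's identity on the torus $|u_1|=\dots=|u_n|=1$, the number $\Lambda_k(y)$ is at most the supremum of $\|W^k\|$ on a fixed complex polydisc. A coefficient of degree $j$ in $W^k$ is at most $2^{-k_0(j+1)}$ times the corresponding coefficient in $W^{k+k_0}$. So, for a large constant $k_0$, the Cauchy--Schwarz inequality gives $\Lambda_k(y)\leq N_{k+k_0}$. If moreover $(x,y)\in R_k$, then $x,y\in B(z,2^{k+k_0})$ and
$$N_{k+k_0}>1,\qquad h_{k+k_0}(x,y)\leq Ch_k(x,y)\leq CN_{k+k_0}^{1/2}.$$
Hence the numbers $\epsilon_k(z)=2^{-2k\nu}|R_k\cap(G\times B(z,2^k))|$ satisfy $\sum_k\epsilon_k(z)^{1/4}\leq CL$. By H\"older's inequality,
\begin{align*}
\int|g|\,\mathcal Bf&=C\int\sum_k2^{-2k\nu}\iint_{R_k\cap(G\times B(z,2^k))}|g(x)f(y)|\,dx\,dy\,dz\\
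&\leq C\int\sum_k\epsilon_k^{1/4}\,(M|f|^{4/3})^{3/4}(M|g|^{4/3})^{3/4}\leq CL\|f\|_2\|g\|_2.\qedhere
\end{align*}
\end{proof}

On $\Omega_k$ we want to apply Proposition \ref{vdc}, so we smooth the kernel. Fix an integer $m\geq1$. Call a function $\zeta$ \emph{$k$-regular} if
$$|\zeta|\leq C,\qquad2^{ka_i}|X_i\zeta|\leq C2^{m/8}\quad(1\leq i\leq n).$$
Such a function is also $l$-regular for $l\leq k$. For each $y$, mollify $u\mapsto K_k(y\delta^ku,y)$ with a Euclidean bump of radius $2^{-m/8}$, and call the result $K_{k,m}(y\delta^ku,y)$. Then $2^{k\nu}K_{k,m}(\cdot,y)$ is $k$-regular and supported in $B(y,2^{k+1})$. Moreover
$$|K_k-K_{k,m}|\leq\omega_m2^{-k\nu},\qquad\omega_m=C\omega(C2^{-m/(8a_n)})+C2^{-m/(8a_n)},$$
and $\sum_m\omega_m\leq C$ by the Dini condition. Let $S_{k,m}$ be the operator with kernel $e^{iP}K_{k,m}\one_{\Omega_k}$. If $f$ vanishes outside $\{\kappa<k\}$, then
\begin{equation}\label{approx}
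|T_kf(x)-S_{k,m}f(x)|\leq C2^{-k\nu}\int\one_{R_k}(x,y)|f(y)|\,dy+\omega_mA_kf(x).
\end{equation}

We now estimate the interaction between two of these kernels. Fix also $y\in G$, put $\sigma=d^{3/2}2^{m/2}$, and let
$$\gamma_l(x,w)=\Big(2^{la_i}X_i^x\big[P(x,w)-P(x,y)\big]\Big)_{1\leq i\leq n}.$$
For $v\in B(0,2)$ define the exceptional set
$$E_{l,v}=\{w:\kappa(w)\leq l-m,\ (w\delta^lv,w)\in\Omega_l,\ \|\gamma_l(w\delta^lv,w)\|\leq\sigma\}.$$
It is simple, being given by $\Lambda_{l-m+1}^2>1$, $h_l^4>\Lambda_l^2$ and $\|\gamma_l\|^2\leq\sigma^2$. Finally let
$$e_l(w)=|\{v\in B(0,2):w\in E_{l,v}\}|.$$

\begin{lemma}\label{osc}
{\rm(i)} Let $\kappa(w)\leq l-m$, and let $\zeta$ be $l$-regular and supported in $B(w,2^{l+1})$. Then, for every $k$,
\begin{multline*}
2^{-l\nu}\bigg|\int e^{i(P(x,w)-P(x,y))}\one_{\Omega_l}(x,w)\one_{\Omega_k}(x,y)\zeta(x)\,dx\bigg|\\
\leq Cd^{-1/2}2^{-3m/8}+Ce_l(w).
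\end{multline*}

{\rm(ii)} For $j\geq m$ and $z\in G$,
$$\int_{U_{l-j}\cap B(z,2^{l+2})}e_l(w)\,dw\leq Cd^{-1/2}2^{m/2-j}2^{l\nu}.$$
\end{lemma}

\begin{proof}
(i) Substitute $x=w\delta^lv$. The phase becomes a polynomial $\phi(v)$ of degree at most $Cd$ with $\|\nabla\phi\|\geq c\|\gamma_l\|$ on $B(0,2)$, and the amplitude has gradient at most $C2^{m/8}$. The part of the domain where $\|\gamma_l\|\leq\sigma$ contributes at most $Ce_l(w)$. Divide the rest into $n$ pieces, according to the first $i$ for which $|\partial_i\phi|>c\sigma$. Each piece is defined by a bounded number of polynomial inequalities of degree at most $Cd$. So a line parallel to the $i$th axis meets the $i$th piece in at most $Cd$ intervals on which $\partial_i\phi$ is monotonic. Proposition \ref{vdc} bounds the total by $Cd2^{m/8}/\sigma=Cd^{-1/2}2^{-3m/8}$.

(ii) If $w\in U_{l-j}$, then $\Lambda_l(w)>4^{j-1}$, so $h_l(x,w)>2^{j-1}$ whenever $(x,w)\in\Omega_l$. Write $x=z\delta^lu$ and $w=z\delta^lu'$. The integral is then at most $2^{l\nu}$ times the measure of the set of $(u,u')\in B(0,6)\times B(0,4)$ where
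$$\|\gamma_l\|\leq\sigma\qquad\text{and}\qquad h_l>2^{j-1}.$$
Fix $u$. The derivatives of $\gamma_l$ along the left invariant fields in $u'$ form the matrix $d^3H_l$. Thus, at each point of our set, some component of $\gamma_l$ has some Euclidean partial derivative of modulus at least $cd^32^j$. On a line parallel to the corresponding axis this lower bound holds on at most $Cd$ intervals. In each of them the component has modulus at most $\sigma$ on a set of length at most $C\sigma d^{-3}2^{-j}$. The measure is therefore at most $C\sigma d^{-2}2^{-j}$.
\end{proof}

\section{The upper bound on $L^p$}

\begin{proposition}\label{lp}
Let $\varepsilon_k,\varepsilon_k'$ be measurable functions of modulus at most $1$. For $1<p\leq2$,
$$\Big\|\sum_k\varepsilon_kT_k(\varepsilon_k'\one_{\{\kappa<k\}}f)\Big\|_p\leq C(p'+L)\|f\|_p.$$
\end{proposition}

\begin{proof}
Write $\one_{\{\kappa<k\}}=\sum_{m\geq1}\one_{U_{k-m}}$ and apply \eqref{approx} to each term. The first errors add up to at most $C\mathcal Bf$, which Lemma \ref{bad} controls. For each $m$ the sets $U_{k-m}$ are disjoint, so
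$$\int|g|\sum_kA_k(\one_{U_{k-m}}f)\leq C\int|f|\,Mg\leq C\|f\|_p\|g\|_{p'}.$$
The second errors thus contribute at most $C\sum_m\omega_m\|f\|_p$. We are left with
$$\mathcal S_mf=\sum_k\varepsilon_kV_k(\varepsilon_k'f),\qquad V_kf=S_{k,m}(\one_{U_{k-m}}f).$$
Again by disjointness, $\mathcal S_m$ has norm at most $C$ on $L^1$.

Apply Schur's test to the Hermitian kernel of $V_k^*V_k$, using Lemma \ref{osc} with $l=k$ and $j=m$. This gives $\|V_k\|_{L^2\to L^2}^2\leq Cd^{-1/2}2^{-3m/8}$. Since $\|V_k\|_{L^1\to L^\infty}\leq C2^{-k\nu}$, we get by interpolation
$$\|V_k\|_{L^{4/3}\to L^4}\leq Cd^{-1/8}2^{-3m/32}2^{-k\nu/2}.$$
Now insert $f=C2^{-k\nu}\int f\one_{B(z,2^k)}\,dz$. Only the points $z$ in $F_k=U_{k-m}^{[2^k]}$ contribute, and these sets are packed. By the Cauchy--Schwarz inequality and Lemma \ref{pack}(i) with $q=\frac32$,
\begin{align*}
|\langle\mathcal S_mf,g\rangle|&\leq Cd^{-1/8}2^{-3m/32}\sum_k\int_{F_k}(A_k|f|^{4/3})^{3/4}(A_k|g|^{4/3})^{3/4}\\
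&\leq CLd^{-1/8}2^{-3m/32}\|f\|_2\|g\|_2\leq C2^{-3m/32}\|f\|_2\|g\|_2.
\end{align*}
By the Riesz--Thorin theorem $\mathcal S_m$ has norm at most $C2^{-3m/(16p')}$ on $L^p$. The sum over $m$ is at most $Cp'$.
\end{proof}

A suitable choice of the $\varepsilon_k$ shows that $\|\mathcal Of\|_p\leq C(p'+L)\|f\|_p$ for $p\leq2$. Together with \eqref{split} and Lemmas \ref{pack} and \ref{local}, this proves \eqref{strong} in that range.

For $p\geq2$, let $\tilde\kappa$ and $\tilde r$ be the functions associated with the transposed phase $P(y,x)$. Let $\tilde{\mathcal L}$ and $\tilde{\mathcal A}$ be defined with them in place of $r$ and $\kappa$, keeping the same $T_k$. Property \eqref{small} is symmetric in $x$ and $y$, so Lemma \ref{local} holds for $\tilde{\mathcal L}$. If $2^k>\tilde r(x)$ and $\tilde\kappa(x)\geq k$, then $B(x,2^k)$ meets the boundary of $\{\tilde\kappa<k\}$. Hence
$$\mathcal Tf\leq\tilde{\mathcal L}f+C\tilde{\mathcal A}f+\sum_k\one_{\{\tilde\kappa<k\}}|T_kf|.$$
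By duality and Proposition \ref{lp} for the transposed kernel and phase, the last sum has $L^p$ norm at most $C(p+L)\|f\|_p$. The proof of \eqref{strong} is complete.

\section{The upper bound on $L^1$}

By \eqref{split}, Lemmas \ref{pack} and \ref{local}, and homogeneity in $f$, inequality \eqref{weak} will follow from
\begin{equation}\label{goal}
|\{\mathcal Of>C\}|\leq CL\|f\|_1.
\end{equation}
Define the stopping scale
$$s(y)=\inf\Big\{j\in\mathbb Z:\int_{B(y,2^i)}|f|\leq2^{i\nu}\ \text{ for all integers }i\geq j\Big\}\geq-\infty.$$
For every measurable set $E$ and every $j$ we have
\begin{equation}\label{mass}
\int_{E\cap\{s\leq j\}}|f|\leq C|E^{[2^j]}|.
\end{equation}
Indeed, take a maximal $2^j$-separated subset of $E\cap\{s\leq j\}$. The balls of radius $2^j$ about its points cover that set, and the balls of radius $2^{j-1}$ are disjoint.

Put $\tau=\max(\kappa,s+L)$ and $f_{k,m}=f\one_{\{\tau=k-m\}}$, so that
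$$f\one_{\{\kappa<k\}}=f\one_{\{\kappa<k\leq s+L\}}+\sum_{m\geq1}f_{k,m}.$$
Consider the first term. If $\rho(x,y)<2^k$ and $k\leq s(y)$, then $B(x,2^{s(y)+1})$ contains $B(y,2^{s(y)-1})$, and so $Mf(x)>c$. Hence the part where $k\leq s$ contributes only on a set of measure at most $C\|f\|_1$. The part where $s<k\leq s+L$ involves $L$ scales for each $y$, so its contribution has $L^1$ norm at most $CL\|f\|_1$.

In the other terms we replace $T_kf_{k,m}$ by $S_{k,m}f_{k,m}$. By \eqref{approx} and Lemma \ref{bad}, the errors add up in $L^1$ to at most $CL\|f\|_1$. Therefore \eqref{goal} follows, on summing over $m$, once we show that
\begin{equation}\label{goalm}
\Big|\Big\{\sup_j\Big|\sum_{k\geq j}S_{k,m}f_{k,m}\Big|>C2^{-m/16}\Big\}\Big|\leq C2^{-m/16}\|f\|_1.
\end{equation}
Fix $m$ and write $f_k=f_{k,m}$ and $S_k=S_{k,m}$. The functions $f_k$ live on disjoint sets, and where $f_k\neq0$ we have $\kappa\leq k-m$ and $s\leq k-m-L$.

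\begin{lemma}\label{orth}
If each $\chi_k$ is $k$-regular, then
$$\Big\|\sum_k\chi_kS_kf_k\Big\|_2^2\leq C2^{-3m/8}\|f\|_1.$$
\end{lemma}

\begin{proof}
Expand the square. For $l\leq k$, apply Lemma \ref{osc}(i) with
$$\zeta=2^{(k+l)\nu}\chi_lK_{l,m}(\cdot,w)\overline{\chi_kK_{k,m}(\cdot,y)}.$$
We find that the left side is at most
$$C\sum_k\int|f_k(y)|\,2^{-k\nu}\sum_{l\leq k}\int_{B(y,2^{k+2})}|f_l(w)|\big(2^{-3m/8}+e_l(w)\big)\,dw\,dy,$$
where $e_l$ depends on $y$. Fix $k$ and $y$, and put $B=B(y,2^{k+2})$ and $B'=B(y,2^{k+3})$. By \eqref{mass}, $\sum_{l\leq k}\int_B|f_l|\leq C2^{k\nu}$. So it is enough to prove that
\begin{equation}\label{exc}
\sum_{l\leq k}\int_B|f_l|\,e_l\leq C2^{-m/2}2^{k\nu}.
\end{equation}
Use \eqref{mass} with $j=l-m-L$, and then \eqref{tube} for the simple set $E_{l,v}$. This gives
$$\int_{E_{l,v}\cap B}|f_l|\leq C|E_{l,v}\cap B'|+Cd\,2^{l-m-L-k}2^{k\nu}.$$
We integrate in $v$ and sum over $l\leq k$. Since $d\leq2^L$, the last terms give at most $C2^{-m}2^{k\nu}$. The first terms give $C\sum_{l\leq k}\int_{B'}e_l$. We split this integral among the sets $U_{l-j}$, $j\geq m$, and average Lemma \ref{osc}(ii) over the centers $z$:
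\begin{align*}
\sum_{l\leq k}\int_{B'}e_l&\leq C\sum_{j\geq m}d^{-1/2}2^{m/2-j}\sum_{l\leq k}\big|U_{l-j}^{[2^l]}\cap B(y,2^{k+4})\big|\\
&\leq CLd^{-1/2}2^{-m/2}2^{k\nu}.
\end{align*}
In the last step we used that, for each $j$, the sets $U_{l-j}^{[2^l]}$ are packed. As $Ld^{-1/2}\leq C$, this proves \eqref{exc}.
\end{proof}

We use the freedom in $\chi_k$ to handle the supremum in \eqref{goalm}. Let $\varphi\geq0$ be smooth, equal to $1$ on $B(0,2)$ and supported in $B(0,3)$. Set
$$\mu_k(x)=2^{-k\nu}\int\varphi\big(\delta^{-k}(y^{-1}x)\big)|f_k(y)|\,dy,\qquad\Sigma_k=\sum_{j\geq k}\mu_j,\qquad\Sigma=\sum_j\mu_j.$$
Then $|S_kf_k|\leq C\mu_k$ and $\|\Sigma\|_1\leq C\|f\|_1$. By \eqref{mass} we have $|X_i\mu_j|\leq C2^{-ja_i}$, and hence $|X_i\Sigma_k|\leq C2^{-ka_i}$.

Let $\eta=2^{-m/16}$. Choose a smooth $\chi:\re\to[0,1]$ which is $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For each of the at most $3\eta^{-2}$ numbers $t\in\eta\mathbb Z\cap[0,2/\eta]$, put
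$$g_t=\sum_k\chi\Big(\frac{\Sigma_k-t}{\eta}\Big)S_kf_k.$$
The $k$th cutoff is $k$-regular. By Lemma \ref{orth} and Chebyshev's inequality, we have $\Sigma\leq1/\eta$ and $\max_t|g_t|\leq\eta$ outside a set of measure at most
$$C\big(\eta+\eta^{-4}2^{-3m/8}\big)\|f\|_1\leq C\eta\|f\|_1.$$
Take $x$ outside this set and any $j$. Choose $t$ with $t-\eta<\Sigma_j(x)\leq t$. For $k\geq j$ the cutoff in $g_t(x)$ equals $1$. If $k<j$ and the cutoff is not zero, then $\Sigma_k(x)<\Sigma_j(x)+2\eta$, so the sum of $\mu_k(x)$ over all such $k$ is at most $2\eta$. Consequently
$$\Big|\sum_{k\geq j}S_kf_k(x)\Big|\leq|g_t(x)|+C\eta\leq C\eta.$$
This is \eqref{goalm}, and \eqref{weak} follows.

Only the sublevel estimate is still to be proved.

\begin{proof}[Proof of Lemma \ref{scales}]
We use Vinogradov's inequality in several variables. If a polynomial $Q$ on $\re^q$ has degree at most $D$ and a coefficient of modulus $t>0$, then
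\begin{equation}\label{vin}
|\{u\in[-1,1]^q:|Q(u)|\leq\epsilon t\}|\leq C\epsilon^{1/D},
\end{equation}
with $C$ depending only on $q$. Indeed, let $V$ be the cube and $E$ the sublevel set. The Remez inequality of Brudnyi and Ganzburg \cite{BG} states that $\sup_V|Q|\leq(4q|V|/|E|)^D\sup_E|Q|$. On the other hand $t\leq C^D\sup_V|Q|$, by Bernstein's bound for the growth of a polynomial off $[-1,1]$, applied in each variable, and Cauchy's estimates.

We may assume that $W\neq0$. Each coefficient of $W^k$ is a fixed number times $2^{kw}$. The weight $w$ lies in $[1,Cd]$ and is at least the degree of the monomial. For $D\geq1$ at most $CD^q$ coefficients have weight less than $4D$, and the sum of $2^{-w/4}$ over all the coefficients is at most $C$.

Let $t_k$ be the largest modulus of a coefficient of $W^k$, and let $w_k$ be the largest weight at which it is attained. These are the maximal term and the central index of Wiman--Valiron theory. They satisfy
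$$2^{w_k}t_k\leq t_{k+1}\leq2^{w_{k+1}}t_k,$$
and in particular $w_k$ is nondecreasing. Let $D_k$ be the power of $2$ with $D_k\leq w_k<2D_k$. Call $k$ \emph{critical} if $D_k\neq D_{k+1}$ or if $N_k\leq1<N_{k+1}$. There are at least one and at most $CL$ critical integers.

Suppose that $N_k>1$ and that the nearest critical integer is at distance $m+1\geq2$ from $k$. Then $N_{k-m}>1$, and $D_j$ has a constant value $D$ for $|j-k|\leq m$. Let $k-m\leq j\leq k$. Since $t_{j+m}\leq2^{2mD}t_j$, a coefficient of $W^j$ of weight $w\geq4D$ has modulus at most
$$2^{-mw}t_{j+m}\leq2^{-mw/2}t_j\leq2^{-mD}2^{-w/4}t_j.$$
These moduli add up to at most $C2^{-mD}t_j$, and it follows that $N_j\leq CD^qt_j$. Taking $j=k-m$ and then $j=k$, we obtain
$$t_k\geq2^{mD}t_{k-m}\geq c\,2^{mD}D^{-q},\qquad N_k^{1/2}\leq CD^q2^{-mD/2}t_k.$$
Choose a component of $W^k$ having a coefficient of modulus $t_k$ and weight $w_k$, and let $Q$ be the sum of its terms of weight less than $4D$. On the $k$th set in the lemma we have $|Q|\leq CD^q2^{-mD/2}t_k$. By \eqref{vin}, the measure of this set is at most
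$$C\big(CD^q2^{-mD/2}\big)^{1/(4D)}\leq C2^{-m/8}.$$
For $k$ within distance $1$ of a critical integer we use the trivial bound $2^q$. Each distance occurs for at most $CL$ values of $k$, so the sum in the lemma is at most $CL\sum_{m\geq0}2^{-m/32}\leq CL$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJT} L. Becker, A. Jamneshan and C. Thiele, \emph{Quantitative polynomial Wiener--Wintner theorems}, arXiv:2601.03999.

\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR-Izv. \textbf{7} (1973), 345--356.

\bibitem{CC} S. Chanillo and M. Christ, \emph{Weak $(1,1)$ bounds for oscillatory singular integrals}, Duke Math. J. \textbf{55} (1987), 141--155.

\bibitem{CJ} Y. Chen and Z. Ji, \emph{Weak type $(1,1)$ bounds for rough oscillatory singular integrals}, arXiv:2610.02789.

\bibitem{F} C. Fefferman, \emph{Inequalities for strongly singular convolution operators}, Acta Math. \textbf{124} (1970), 9--36.

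\bibitem{FS} G. B. Folland and E. M. Stein, \emph{Hardy spaces on homogeneous groups}, Princeton University Press, 1982.

\bibitem{HS} W. Hebisch and A. Sikora, \emph{A smooth subadditive homogeneous norm on a homogeneous group}, Studia Math. \textbf{96} (1990), 231--236.

\bibitem{KL} B. Krause and M. T. Lacey, \emph{Sparse bounds for maximally truncated oscillatory singular integrals}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{20} (2020), 415--435.

\bibitem{PP} M. Papadimitrakis and I. R. Parissis, \emph{Singular oscillatory integrals on $\re^n$}, Math. Z. \textbf{266} (2010), 169--179.

\bibitem{P} I. R. Parissis, \emph{A sharp bound for the Stein--Wainger oscillatory integral}, Proc. Amer. Math. Soc. \textbf{136} (2008), 963--972.

\bibitem{PS} D. H. Phong and E. M. Stein, \emph{The Newton polyhedron and oscillatory integral operators}, Acta Math. \textbf{179} (1997), 105--152.

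\bibitem{RS} F. Ricci and E. M. Stein, \emph{Harmonic analysis on nilpotent groups and singular integrals. I. Oscillatory integrals}, J. Funct. Anal. \textbf{73} (1987), 179--194.

\bibitem{Sa} S. Sato, \emph{Weighted weak type $(1,1)$ estimates for oscillatory singular integrals with Dini kernels}, arXiv:2604.25218.

\bibitem{S} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{W} R. Wongkew, \emph{Volumes of tubular neighbourhoods of real algebraic varieties}, Pacific J. Math. \textbf{159} (1993), 177--184.

\bibitem{ZZ} C. Zhang and Z. Zhu, \emph{Maximal growth of the Stein--Wainger oscillatory integral}, arXiv:2603.23238.

\end{thebibliography}

\end{document}
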